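\documentclass[12pt,leqno,a4paper]{article}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\set[1]{\left\{\,#1\,\right\}}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\ska[1]{\left\langle#1\right\rangle}
\newcommand\norm[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{A short way to confined stationary Vlasov-Poisson plasmas in toroidal domains}
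\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Belyaeva, Gebhard and Skubachevskii on
stationary solutions of the two-component Vlasov-Poisson system confined in a
Tokamak. The two components are taken to rotate rigidly in opposite directions.
Their distribution functions are then explicit in terms of the electric
potential, and the angular velocity controls both the spatial and the velocity
supports. The total charges enter the Poisson equation as data, and one
application of the contraction principle solves it. Apart from that principle,
the only tool is the solvability of the linear Dirichlet problem for the
Laplacian.
\end{abstract}

\section{Introduction}\label{sec:intro}

A stationary collisionless plasma of ions ($\beta=+$) and electrons
($\beta=-$) in a chamber $\Omega\subset\R^3$ with conducting wall is governed by
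\begin{gather}
\cV^\beta f^\beta:=\ska{v,\nabla_xf^\beta}
+\frac{q_\beta}{m_\beta}\ska{-\nabla_x\varphi+\frac{v\times B}{c},\nabla_vf^\beta}=0
\quad\text{in }\Omega\times\R^3,\label{eq:V}\\
-\Delta\varphi=4\pi\sum_{\beta=\pm}q_\beta\int_{\R^3}f^\beta\:dv\quad\text{in }\Omega,
\qquad\varphi=0\quad\text{on }\partial\Omega.\label{eq:P}
\end{gather}
The unknowns are the distribution functions $f^\pm(x,v)$ and the electric
potential $\varphi(x)$. The masses $m_\pm>0$, the charges $q_-<0<q_+$, the speed
of light $c$ and the external magnetic field $B$ are given. The confinement
problem asks for solutions whose supports keep away from the wall.

Confined solutions in an infinite cylinder were found by Skubachevskii
\cite{Skub} with vanishing potential, and by Knopf \cite{Knopf} with nontrivial
potential, see also Weber \cite{Weber} for the Vlasov-Maxwell system.
Axisymmetric Vlasov-Maxwell equilibria depending on energy and angular momentum
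appear in \cite{LinStrauss,NguyenStrauss,Zhang}. Among them are small confined
equilibria \cite{LinStrauss} and branches obtained from trivial states by the
implicit function theorem \cite{Zhang}. For \eqref{eq:V}, \eqref{eq:P} in a
toroidal chamber, with prescribed supports and prescribed ratio of the total
charges, the problem was solved by Belyaeva, Gebhard and Skubachevskii
\cite{BGS}. The purpose of this note is a simpler proof of their main theorem,
whose setting we now recall.

Write $\theta*x$ for the rotation of $x\in\R^3$ about the $x_3$-axis by the
angle $\theta\in S^1$. Throughout, $\Omega$ is a smooth bounded domain with
$S^1*\Omega=\Omega$ whose closure does not meet this axis. We call functions
invariant if $\varphi(\theta*x)=\varphi(x)$, $f(\theta*x,\theta*v)=f(x,v)$
resp., and fields equivariant if $B(\theta*x)=\theta*B(x)$, for all $\theta$.
On $\Ob$ set
\[
r:=\sqrt{x_1^2+x_2^2},\qquad e_r:=r^{-1}(x_1,x_2,0),\qquad e_3:=(0,0,1),\qquad
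\xi:=e_3\times x.
\]
The poloidal part of a field is its orthogonal projection onto the span of
$e_r,e_3$. The remainder, which is parallel to $\xi$, is its toroidal part.

Fix $x_0\in\Omega$, let $r_0:=r(x_0)$, $z_0:=x_{0,3}$, and define
\begin{gather*}
d(x):=\dist(x,S^1*x_0)=\sqrt{(r-r_0)^2+(x_3-z_0)^2},\\
B^{x_0}(x):=\frac{(x_3-z_0)\,e_r-(r-r_0)\,e_3}{r},\\
\cO_\delta(x_0):=\set{x\in\R^3:d(x)<\delta},\qquad
D_\varepsilon:=\set{v\in\R^3:\abs{v}<\varepsilon}.
\end{gather*}
For $b>0$ let $\cB_b$ be the set of all equivariant fields on $\Ob$ with
poloidal part $bB^{x_0}$. Their toroidal parts are arbitrary.

A stationary solution is a triple $(f^+,f^-,\varphi)$ satisfying \eqref{eq:V},
\eqref{eq:P} with $0\leq f^\pm\in\cC^1(\Ob\times\R^3)$,
$\int_{\R^3}f^\pm\:dv\in\cC^0(\Ob)$ and $\varphi\in\cC^2(\Ob)$. Its total
charges are $\cQ^\pm:=q_\pm\norm{f^\pm}_{L^1(\Omega\times\R^3)}$.

\begin{theorem}[{\cite[Theorem 1.1]{BGS}}]\label{thm:main}
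Let a field $B_b\in\cB_b$ be given for each $b>0$.
\begin{enumerate}[(i)]
\item For all $b>0$, $0<\delta_\pm<\dist(x_0,\partial\Omega)$,
$\varepsilon_\pm>0$ and $\sigma>0$, the system \eqref{eq:V}, \eqref{eq:P} with
$B=B_b$ has an invariant stationary solution $(f^+,f^-,\varphi)$ with
\[
\supp f^\pm\subset\cO_{\delta_\pm}(x_0)\times D_{\varepsilon_\pm},\qquad
\cQ^+=\sigma\abs{\cQ^-}>0.
\]
\item Given a solution obtained in (i) and $\lambda>0$, the system with
$B=B_{\lambda b}$ has a stationary solution
$(f^+_\lambda,f^-_\lambda,\varphi_\lambda)$ with
\[
\supp f_\lambda^\pm\subset\cO_{\delta_\pm}(x_0)\times D_{\lambda\varepsilon_\pm},
\qquad\cQ_\lambda^\pm=\lambda^2\cQ^\pm.
\]
\end{enumerate}
\end{theorem}

As in \cite{BGS}, taking $\sigma=c_+/\abs{c_-}$ in (i) and
$\lambda^2=c_+/\cQ^+$ in (ii) gives

\begin{corollary}\label{cor:charges}
Let $0<\delta_\pm<\dist(x_0,\partial\Omega)$ and $c_-<0<c_+$. For some $b>0$ the
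system with $B=B_b$ has a stationary solution with $\cQ^\pm=c_\pm$ and with
$f^\pm$ compactly supported in $\cO_{\delta_\pm}(x_0)\times\R^3$.
\end{corollary}

The proof in \cite{BGS}, the only earlier one we know, first reduces the system
to a cross section of $\Omega$. It solves the resulting semilinear equation by
Ak\^o's theorem on sub- and supersolutions \cite{Ako}, which is proved there
with Schauder's fixed point theorem. To reach the ratio $\sigma$ it then
connects a pure ion plasma to a pure electron plasma. This takes an energy
estimate for uniqueness and continuity along the family, the maximum principle
to keep both charges nonzero, and the intermediate value theorem.

We need none of these steps. We divide each distribution function by its own
mass and multiply it by the desired one, so the charges are correct by
construction. Part (i) prescribes only their ratio, so they may be taken small,
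and then the Poisson equation is solved by a contraction. Moreover, we use a
single linear combination of the two first integrals. With $t_+:=\max\{t,0\}$
our solutions are
\[
f^\pm=\mathrm{const}_\pm\cdot\Big(\omega^2r^2-\frac{\omega b\abs{q_\pm}}{cm_\pm}d^2
-\frac{2q_\pm}{m_\pm}\varphi-\abs{v\mp\omega\xi}^2\Big)_+^{3/2}
\]
with a small angular velocity $\omega>0$. The supports and the spatial densities
can be read off from this formula.

The individual devices are known, and our contribution is to combine them for
this theorem. Functions of the energy in a rotating frame are the rigid rotor
equilibria of plasma physics \cite{Davidson,DubinONeil}, and the power profile
is the polytropic ansatz of stellar dynamics \cite{BFH}. The closest precedent
for our fixed point map is the mass-preserving map of Andr\'easson, Kunze and
Rein \cite{AKR} for gravitating polytropes. Normalized densities occur earlier
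in \cite{GognyLions}, and with a small coupling constant in
\cite{WarnockEllison}. The two first integrals and the scaling behind (ii) are
those of \cite{BGS}, and we verify them directly. The paper \cite{BGS} also
treats general profiles of any size, as well as cylinders. These results are not
part of Theorem \ref{thm:main} and we do not reprove them.

In Section \ref{sec:poisson} we solve a general Poisson equation with prescribed
charges. Section \ref{sec:rotating} provides the solutions of the Vlasov
equation, their supports and the scaling. Section \ref{sec:toroidal} combines
the two. From now on we write $\kappa_\pm:=q_\pm/m_\pm$, so that
$\pm\kappa_\pm>0$.

\section{A Poisson equation with prescribed charges}\label{sec:poisson}

Let $X$ be the Banach space of invariant functions in $\cC^1(\Ob)$ with norm
$\norm{u}:=\sup\abs{u}+\sup\abs{\nabla u}$. We use the following linear result,
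see \cite[Theorems 3.7, 6.6, 6.14]{GT}.

\begin{theorem}\label{thm:linear}
For $h\in\cC^{0,1/2}(\Ob)$ the problem $-\Delta u=4\pi h$ in $\Omega$, $u=0$ on
$\partial\Omega$ has a unique solution $u=:Gh$ in $\cC^{2,1/2}(\Ob)$, and
$G:\cC^{0,1/2}(\Ob)\to\cC^{2,1/2}(\Ob)$ is a bounded linear operator.
\end{theorem}

By uniqueness $G$ commutes with the rotations. Since $\cC^1(\Ob)$ embeds into
$\cC^{0,1/2}(\Ob)$, we obtain a bounded operator $G:X\to X$ with values in
$\cC^2(\Ob)$. Denote its norm by $C_0$.

\begin{lemma}\label{lem:poisson}
Let $W^\pm\in X$ and $\eta>0$ satisfy $2\abs{\kappa_\pm}\eta<W^\pm(x_0)$. For
$\varphi$ in the ball $K:=\set{\varphi\in X:\norm{\varphi}\leq\eta}$ put
\[
\rho^\pm_\varphi:=\big(W^\pm-2\kappa_\pm\varphi\big)_+^3,\qquad
M^\pm_\varphi:=\int_\Omega\rho^\pm_\varphi\:dx.
\]
Then $M^\pm_\varphi>0$, and there is $\gamma>0$ such that for all real numbers
$\cQ^\pm$ with $\abs{\cQ^+}+\abs{\cQ^-}\leq\gamma$ some
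$\varphi\in K\cap\cC^2(\Ob)$ solves
\begin{equation}\label{eq:normalized}
-\Delta\varphi=4\pi\sum_{\beta=\pm}\cQ^\beta\frac{\rho^\beta_\varphi}{M^\beta_\varphi}
\quad\text{in }\Omega,\qquad\varphi=0\quad\text{on }\partial\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The functions $t_+^3$ and $t_+^2$ are Lipschitz on bounded intervals, and
\[
\nabla\rho^\pm_\varphi=3\big(W^\pm-2\kappa_\pm\varphi\big)_+^2
\big(\nabla W^\pm-2\kappa_\pm\nabla\varphi\big).
\]
So $\varphi\mapsto\rho^\pm_\varphi$ is a bounded Lipschitz map $K\to X$, and
$\varphi\mapsto M^\pm_\varphi$ is Lipschitz as well. On $K$ we have the uniform
lower bound
\[
M^\pm_\varphi\geq\int_\Omega\big(W^\pm-2\abs{\kappa_\pm}\eta\big)_+^3\:dx>0,
\]
because the integrand is continuous and positive at $x_0$. Hence the maps
$\varphi\mapsto\rho^\pm_\varphi/M^\pm_\varphi$ from $K$ to $X$ are bounded and
Lipschitz. Let $L>0$ be a common bound and Lipschitz constant, and note that it
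does not involve $\cQ^\pm$. If $\abs{\cQ^+}+\abs{\cQ^-}\leq\gamma$, the map
\[
T(\varphi):=\sum_{\beta=\pm}\cQ^\beta\,G\big(\rho^\beta_\varphi/M^\beta_\varphi\big)
\]
therefore satisfies
\[
\norm{T(\varphi)}\leq C_0L\gamma,\qquad
\norm{T(\varphi)-T(\psi)}\leq C_0L\gamma\norm{\varphi-\psi}
\qquad(\varphi,\psi\in K).
\]
For $\gamma:=\min\{\eta,\frac12\}/(C_0L)$ it is a contraction of $K$ into
itself. Its fixed point lies in $G(X)\subset\cC^2(\Ob)$ and solves
\eqref{eq:normalized}.
\end{proof}

\section{Rigidly rotating distributions}\label{sec:rotating}

\subsection{First integrals}

\begin{lemma}\label{lem:integrals}
For $\varphi\in X$ and $b>0$, every $\cC^1$ function of
\[
E^\beta:=\frac12\abs{v}^2+\kappa_\beta\varphi\qquad\text{and}\qquad
I^\beta:=\ska{\xi,v}-\frac{\kappa_\beta b}{2c}\,d^2
\]
solves the Vlasov equation \eqref{eq:V} with potential $\varphi$, simultaneously
for all $B\in\cB_b$.
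\end{lemma}

\begin{proof}
By the chain rule it suffices to consider $E^\beta$ and $I^\beta$. We have
$\cV^\beta E^\beta=0$ because $\ska{v\times B,v}=0$. Next,
$e_r\times\xi=re_3$ and $e_3\times\xi=-re_r$, and the toroidal part of $B$ is
parallel to $\xi$. Thus
\[
B\times\xi=b\big((x_3-z_0)e_3+(r-r_0)e_r\big)=\frac b2\nabla(d^2).
\]
The invariance of $\varphi$ gives $\ska{\nabla\varphi,\xi}=0$, and so
\[
\cV^\beta\ska{\xi,v}=\ska{e_3\times v,v}+\frac{\kappa_\beta}{c}\ska{v\times B,\xi}
=\frac{\kappa_\beta}{c}\ska{v,B\times\xi}=\frac{\kappa_\beta b}{2c}\cV^\beta(d^2).
\qedhere
\]
\end{proof}

\subsection{Confinement in space and velocity}

For $\omega>0$ and $\varphi\in X$ define
\begin{equation}\label{eq:ansatz}
g^\pm_\varphi:=\big(\pm2\omega I^\pm-2E^\pm\big)_+^{3/2},\qquad
W^\pm:=\omega^2r^2-\frac{\omega b\abs{\kappa_\pm}}{c}\,d^2.
\end{equation}
Both are invariant and of class $\cC^1$, and $W^\pm(x_0)=\omega^2r_0^2$. Let
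$R:=\max_{\Ob}r$.

\begin{lemma}\label{lem:support}
There is a constant $a>0$ such that
\begin{equation}\label{eq:density}
\int_{\R^3}g^\pm_\varphi\:dv=a\big(W^\pm-2\kappa_\pm\varphi\big)_+^3.
\end{equation}
If $2\abs{\kappa_\pm\varphi}\leq\omega^2R^2$ on $\Ob$, then on
$\supp g^\pm_\varphi$ there holds
\begin{equation}\label{eq:support}
\abs{v}\leq3R\,\omega,\qquad d^2\leq\frac{2cR^2}{b\abs{\kappa_\pm}}\,\omega.
\end{equation}
\end{lemma}

\begin{proof}
Completing the square and using $\abs{\xi}=r$ we find
\[
g^\pm_\varphi=\big(W^\pm-2\kappa_\pm\varphi-\abs{v\mp\omega\xi}^2\big)_+^{3/2}.
\]
A translation and a dilation in $v$ give \eqref{eq:density} with
$a=\int_{\R^3}(1-\abs{w}^2)_+^{3/2}\:dw$. On the support of $g^\pm_\varphi$ we
have
\[
\abs{v\mp\omega\xi}^2+\frac{\omega b\abs{\kappa_\pm}}{c}\,d^2
\leq\omega^2r^2-2\kappa_\pm\varphi\leq2\omega^2R^2,
\]
which implies \eqref{eq:support}.
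\end{proof}

\subsection{Scaling of the total charges}

\begin{lemma}\label{lem:scaling}
Let $(f^+,f^-,\varphi)$ be a stationary solution for a field $B$, and let
$\lambda>0$. Then
\[
f^\pm_\lambda(x,v):=\lambda^{-1}f^\pm(x,v/\lambda),\qquad
\varphi_\lambda:=\lambda^2\varphi
\]
is a stationary solution for $\lambda B$, with total charges $\lambda^2\cQ^\pm$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:V} for
$f^\beta_\lambda,\varphi_\lambda,\lambda B$ at $(x,\lambda v)$ equals the one
for $f^\beta,\varphi,B$ at $(x,v)$. The Poisson equation and the values of the
charges follow from
$\int_{\R^3}f^\pm_\lambda\:dv=\lambda^2\int_{\R^3}f^\pm\:dv$.
\end{proof}

\section{Solutions in toroidal domains}\label{sec:toroidal}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Choose first $\omega>0$ and then $\eta>0$ so small that
\begin{equation}\label{eq:choice}
3R\,\omega<\varepsilon_\pm,\qquad
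\frac{2cR^2}{b\abs{\kappa_\pm}}\,\omega<\delta_\pm^2,\qquad
2\abs{\kappa_\pm}\eta<\omega^2r_0^2.
\end{equation}
By the last inequality Lemma \ref{lem:poisson} applies to the functions $W^\pm$
in \eqref{eq:ansatz} and provides $\gamma>0$. Let $\varphi$ be the solution of
\eqref{eq:normalized} that it gives for
\[
\cQ^+:=\frac{\sigma\gamma}{1+\sigma},\qquad\cQ^-:=-\frac{\gamma}{1+\sigma},
\]
and set
\[
f^\pm:=\frac{\cQ^\pm}{q_\pm\,a\,M^\pm_\varphi}\;g^\pm_\varphi.
\]
These functions are nonnegative, invariant and of class $\cC^1$. They solve
\eqref{eq:V} by Lemma \ref{lem:integrals}. By \eqref{eq:density},
\[
q_\pm\int_{\R^3}f^\pm\:dv=\cQ^\pm\frac{\rho^\pm_\varphi}{M^\pm_\varphi}.
\]
Hence the spatial densities are continuous, \eqref{eq:normalized} is the Poisson
equation \eqref{eq:P}, and the total charges are the chosen numbers $\cQ^\pm$,
for which $\cQ^+=\sigma\abs{\cQ^-}>0$. Finally
$2\abs{\kappa_\pm\varphi}\leq2\abs{\kappa_\pm}\eta<\omega^2R^2$, so
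\eqref{eq:support} and \eqref{eq:choice} yield
$\supp f^\pm\subset\cO_{\delta_\pm}(x_0)\times D_{\varepsilon_\pm}$.

(ii) By Lemma \ref{lem:integrals} the triple $(f^+,f^-,\varphi)$ is a stationary
solution for every field in $\cB_b$, in particular for
$B=\lambda^{-1}B_{\lambda b}$. Lemma \ref{lem:scaling} turns it into a solution
for $B_{\lambda b}$ with charges $\lambda^2\cQ^\pm$. The scaling leaves the
spatial supports unchanged and dilates the velocity supports by $\lambda$.
\end{proof}

\begin{remark}
a) The proof of (ii) applies to every invariant solution in which $f^\pm$ is a
$\cC^1$ function of $E^\pm$ and $I^\pm$. It therefore also covers the solutions
for which (ii) is proved in \cite{BGS}. If $B_{\lambda b}=\lambda B_b$, then
Lemma \ref{lem:scaling} gives (ii) for any stationary solution with the
properties in (i).

b) The number $\gamma$ does not depend on $\sigma$. The same proof thus realizes
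all charges $\cQ^-\leq0\leq\cQ^+$ with $\cQ^++\abs{\cQ^-}\leq\lambda^2\gamma$
for the field $B_{\lambda b}$, with supports in
$\cO_{\delta_\pm}(x_0)\times D_{\lambda\varepsilon_\pm}$. This includes pure ion
and pure electron plasmas, and it shows that Corollary \ref{cor:charges} holds
for all sufficiently large $b$.
\end{remark}

\end{document}
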